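\documentclass[aps,nofootinbib,amsmath,amssymb]{revtex4}

\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{What direct and indirect detection can and cannot reveal about the spin of dark matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If dark matter is found in astrophysical experiments and not at a collider, its spin will have to be inferred from nuclear recoils and annihilation products. Existing methods do this by comparing a chosen list of operators or models. Here we allow a weakly interacting massive particle (WIMP) to have any spin and any combination of couplings to the one-nucleon currents, with any momentum dependence. We derive necessary and sufficient conditions for a given spin to account for a given set of signals. Elastic scattering on unpolarized nuclei, capture in the Sun, and two-body $s$-wave annihilation can together exclude exactly five hypotheses: a real scalar, a complex scalar, a Majorana fermion, a Dirac fermion, and a real vector. We give the complete test for each. A Dirac fermion can reproduce the scattering of any WIMP, and is excluded only by a helicity inequality in annihilation to vector bosons. If only contact interactions are allowed, the scattering of a WIMP of any spin is reproduced exactly by two Dirac fermions, with no increase in the order of the momentum expansion. One suffices when the couplings do not depend on velocity.
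\end{abstract}

\maketitle

\section{Introduction}

A signal of weakly interacting massive particles (WIMPs) in an underground detector or a telescope would not by itself identify the particle. Beltran, Hooper, Kolb, and Krusberg \cite{BHKK} asked how much could be learned by combining such signals. They took a WIMP of spin $0$ or $1/2$, assumed heavy mediators and a single dominant operator, and tabulated the signatures of each case. They concluded that the spin and the form of the interaction could potentially be identified. Neutrinos from the Sun, for example, would point away from a scalar.

The calculation of signals from a given interaction has since become very general. Interference among operators has been classified \cite{KM} and included in global fits \cite{GAMBIT}. The non-relativistic theory of scattering \cite{Fan,Fitz,AFH} has been extended to arbitrary spin by Gondolo, Kang, Scopel, and Tomar \cite{GKST}, whose set of interactions we adopt.

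Less is known about the inverse problem. Anand, Fitzpatrick, and Haxton asked which degeneracies among the couplings survive every elastic scattering experiment \cite{AFH}. Directional detectors \cite{CatenaDir} and polarized targets \cite{CatenaPol,Jenks} can separate spins within particular classes of models. The closest result to ours is that of Queiroz, Rodejohann, and Yaguna \cite{QRY}, who showed that standard spin-independent signals in three targets can exclude a self-conjugate WIMP. We know of no earlier determination of all the signals that a given spin can produce.

In this article we make that determination. The spin is arbitrary, no operator is assumed to dominate, and the mediators need not be heavy. We assume the following.

\begin{enumerate}

\item The dark matter is an unpolarized WIMP of mass $M_\chi$ and spin $j$. Either it is self-conjugate ($\nu=1$), or it carries a conserved charge and consists equally of particles and antiparticles ($\nu=2$), whose couplings are independent.

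\item It scatters at lowest order, without changing its mass, through the five standard one-nucleon currents. The couplings are arbitrary bounded functions of the momentum transfer.

\item It annihilates to pairs of standard model particles, with an amplitude that is not tied to the scattering couplings.

\end{enumerate}

The third assumption reflects the fact that crossing relates annihilation to scattering only after the momentum dependence has been specified (see also Ref.\ \cite{PST}). Let $x$ be the squared momentum flowing through the two WIMP legs, in units of $4M_\chi^2$. An amplitude $(1-x)^k\mathcal A_1+x^k\mathcal A_2$ equals $\mathcal A_2$ at the annihilation threshold, $x=1$. It reduces to $\mathcal A_1$ in scattering, where $|x|\le v^2$. The third assumption is used only to show that our conditions are sufficient.

Our scattering conditions are bounds on the ranks of certain matrices. The idea of counting states by a rank is familiar from polarization analysis \cite{EG} and from tests of Hilbert space dimension \cite{BQB}. Our annihilation conditions start from the usual helicity selection rules \cite{JW}. What is new is the complete list of conditions, the proof that no others exist, and the exact degeneracies that follow.

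In Sec.\ \ref{general} we treat annihilation, direct detection, and solar capture for arbitrary spin, and work through an example. In Sec.\ \ref{contact} we restore the assumption of heavy mediators. Section \ref{summary} collects the results.

\section{Dark Matter of Arbitrary Spin}\label{general}

\subsection{Annihilation and Indirect Searches}\label{ann}

At threshold, the angular momentum of a WIMP pair is its total spin $S$. For $\nu=2$, every value $S=0,\ldots,2j$ occurs. For $\nu=1$, exchanging the two spins gives a sign $(-1)^{2j-S}$. This must equal $(-1)^{2j}$, so $S$ is even. The largest available value is
\begin{equation}
S_{\max}=\begin{cases}2\lfloor j\rfloor, & \nu=1,\\ 2j, & \nu=2.\end{cases}
\end{equation}

The amplitude to produce particles $X$ and $Y$ along $\hat n$, with helicities $\lambda_X$ and $\lambda_Y$, has the form \cite{JW}
\begin{equation}
h^S_{\lambda_X\lambda_Y}\,\mathcal D^{S*}_{S_z,\lambda_X-\lambda_Y}(\hat n).
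\end{equation}
The constants $h^S$ vanish unless $|\lambda_X-\lambda_Y|\le S$. They are otherwise free, except that $h^S_{\lambda\lambda'}=(-1)^Sh^S_{\lambda'\lambda}$ when $X=Y$. The spin-averaged cross section into given helicities is proportional to $\sum_S|h^S_{\lambda_X\lambda_Y}|^2$.

A telescope records one stable particle at a time. We take $X$ and $Y$ to decay or fragment independently. The azimuth about $\hat n$ is not observed, so different helicities do not interfere. The spectra then depend only on $\sigma_{XY}v/\nu$ and on the separate helicity distributions $p_X(\lambda)$ and $p_Y(\lambda)$ in each channel. We call these quantities the annihilation data.

Let $J_*$ be the smallest integer such that, in every channel, $p_X$ and $p_Y$ are the marginals of a joint distribution supported on $|\lambda_X-\lambda_Y|\le J_*$. A WIMP can produce the annihilation data if and only if
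\begin{equation}
J_*\le S_{\max}.
\label{anncond}
\end{equation}
Necessity is the selection rule above. For sufficiency, take the joint distribution that defines $J_*$, choosing $\lambda_X=\lambda_Y$ when $X=Y$. Generate the equal helicities from $S=0$ and the unequal ones from $S=\min(S_{\max},2)$. This is possible because standard model helicities differ by at most two.

We now evaluate $J_*$. It vanishes exactly when $p_X=p_Y$ in every channel. A helicity difference of two requires a pair of vector bosons, and $J_*\le1$ exactly when every such channel obeys
\begin{equation}
p_X(+1)+p_Y(-1)\le1,\qquad p_X(-1)+p_Y(+1)\le1 .
\label{hel}
\end{equation}
If the pair $(+1,-1)$ never occurs, the events $\lambda_X=+1$ and $\lambda_Y=-1$ are disjoint, which gives the first inequality. Conversely, write both helicities as nondecreasing functions of one variable $u$, uniform on $[0,1]$. The pair $(+1,-1)$ then requires $1-p_X(+1)<u\le p_Y(-1)$, which the first inequality forbids. The pair $(-1,+1)$ is treated in the same way.

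The case $J_*=1$ includes the known result that scalar and Majorana WIMPs have no $s$-wave annihilation to neutrino-antineutrino pairs \cite{ElAisati}. The case $J_*=2$ can also be seen in a spectrum. In $W^+$ decay, the cosine of the neutrino's rest-frame angle to the flight direction has mean $-\lambda/2$. For the antineutrino in $W^-$ decay the mean is $+\lambda/2$ \cite{GCH}. At tree level, the prompt neutrinos and antineutrinos from annihilation to $W^+W^-$ in the halo therefore have a mean energy that satisfies
\begin{equation}
\left|\frac{2\langle E\rangle}{M_\chi}-1\right|
=\frac{\beta_W}{4}\,\bigl|\langle\lambda_{W^+}-\lambda_{W^-}\rangle\bigr|
\le\frac{\beta_W}{4}\min(S_{\max},2),
\label{meanE}
\end{equation}
where $\beta_W$ is the $W$ velocity. A fractional shift from $M_\chi/2$ larger than $\beta_W/4$ requires $j\ge1$.

Annihilation in a higher partial wave, $l\ge1$, places no condition on any $j\ge1/2$. One may take $S=0$ and $J=l$ for even $l$, or $S=1$ and $J=l+1$ for odd $l$. Both choices are allowed for identical WIMPs, and an even $J\ge2$ can feed every pair of helicities.

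We do not include the relic density among the data. It depends on the amplitude away from threshold, which our assumptions leave free, and on the production mechanism.

\subsection{Direct Detection}\label{direct}

Let $\vec\sigma$ be the nucleon's Pauli matrices, and let $\vec v$ be the WIMP-nucleon relative velocity, averaged over the initial and final states. The five one-nucleon operators are \cite{GKST}
\begin{equation}
M:\ 1,\qquad \Omega:\ \vec v\cdot\vec\sigma,\qquad
\Sigma:\ \vec\sigma,\qquad \Delta:\ \vec v,\qquad \Phi:\ \vec v\times\vec\sigma .
\end{equation}
We symmetrize each with $e^{i\vec q\cdot\vec r}$ and sum over either the protons or the neutrons of the target. This gives currents $J_a(\vec q\,)$, where $a$ labels both the operator and the nucleon type. We set $\kappa_a=0$ for $M$ and $\Omega$, and $\kappa_a=1$ for the three vector currents. The component of $\Delta$ along $\vec q$ vanishes on shell and is omitted. The amplitude is
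\begin{equation}
\mathcal M(\vec q\,)=\sum_a c_a(\vec q\,)\cdot J_a(\vec q\,).
\end{equation}
The couplings $c_a$ are matrices in the WIMP's spin space. They are restricted only by rotational covariance and by Hermiticity, $c_a(\vec q\,)^\dagger=c_a(-\vec q\,)$.

Take $\vec q=q\hat z$, and let $J_{am}$ be the spherical components of the currents. There are eight with $m=0$, from $M$, $\Omega$, $\Sigma$, and $\Phi$. There are six with each of $m=\pm1$, from $\Sigma$, $\Delta$, and $\Phi$. We expand the couplings in irreducible spin tensors $\tau_{sm}$, with $0\le s\le2j$, normalized by
\begin{equation}
\frac{\Tr(\tau_{sm}^\dagger\tau_{s'm'})}{2j+1}=\delta_{ss'}\delta_{mm'},
\qquad \tau_{sm}^\dagger=(-1)^m\tau_{s,-m}.
\end{equation}
Invariance under rotations about $\hat z$ gives
\begin{equation}
\mathcal M(q\hat z)=\sum_{a,m}\ \sum_{s=|m|}^{2j} i^{\,s-\kappa_a}f_{ams}(q)\,
\tau_{sm}^\dagger\,J_{am}(q\hat z).
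\label{amp}
\end{equation}
Any such expression extends uniquely to the other directions of $\vec q$.

A rotation by $\pi$ about $\hat y$ sends component $m$ of a rank-$s$ tensor to $(-1)^{s-m}$ times component $-m$. Hence
\begin{equation}
\mathcal M(-q\hat z)=\sum_{a,m,s}(-1)^{s+\kappa_a}\,i^{\,s-\kappa_a}f_{ams}(q)\,
\tau_{s,-m}^\dagger\,J_{a,-m}(-q\hat z).
\label{flip}
\end{equation}
The adjoint of Eq.\ (\ref{amp}) is the same expression with $f_{ams}^*$ in place of $f_{ams}$. Hermiticity therefore says precisely that the $f_{ams}$ are real. For $q>0$ they are otherwise arbitrary.

Now write $\mathcal J_{am}=i^{-\kappa_a}J_{am}$, and average over the WIMP's spin and over the $\nu$ species. For any initial and final target states,
\begin{equation}
\overline{|\mathcal M|^2}=\sum_m\sum_{a,b}G^{(m)}_{ab}\,
\langle {\rm f}|\mathcal J_{am}|{\rm i}\rangle^*\langle {\rm f}|\mathcal J_{bm}|{\rm i}\rangle,
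\qquad
G^{(m)}_{ab}=\frac1\nu\sum_{\rm species}\ \sum_{s=|m|}^{2j}f_{ams}f_{bms}.
\label{gram}
\end{equation}
Each $G^{(m)}$ is a sum of $\nu(2j+1-|m|)$ outer products of freely chosen real vectors. A real symmetric matrix is a sum of $k$ such products if and only if it is positive semidefinite with rank at most $k$. The vectors can be read off from its Cholesky decomposition. Given positive semidefinite matrices $G^{(m)}(q)$ can thus be produced if and only if, at every $q>0$,
\begin{equation}
\rk G^{(m)}(q)\le\nu\,(2j+1-|m|).
\label{rankG}
\end{equation}

The three matrices have sizes $8$, $6$, and $6$. Equation (\ref{rankG}) is therefore automatic for $j=7/2$, $\nu=1$, and for $j=3/2$, $\nu=2$. Either of these particles can imitate every WIMP in every target, including polarized and directional ones.

\subsection{Unpolarized Nuclei and Capture in the Sun}\label{unpol}

Elastic scattering on unpolarized nuclei measures only part of $G^{(m)}$. Write $\vec v=\vec V-\vec u$. Here $\vec u$ is the nucleon's velocity inside the nucleus, and $\vec V\perp\vec q$ is the averaged WIMP-nucleus velocity. The squared amplitude is
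\begin{equation}
\sum_m\Tr\bigl[G^{(m)}W^{(m)}\bigr],\qquad
W^{(m)}_{ab}={\rm Re}\,\langle\mathcal J_{am}^\dagger\mathcal J_{bm}\rangle .
\end{equation}
The currents are now restricted to the ground-state multiplet, and the brackets denote the normalized trace over it. By axial symmetry, $W^{(m)}$ depends on $\vec V$ only through $V^2$. As in Ref.\ \cite{AFH}, we take the nucleus to respect parity and time reversal. The WIMP couplings need respect neither.

Reflection in the plane of $\vec q$ and $\vec V$, taken as the $xz$ plane, sends $J_{am}$ to $\pi_a(-1)^mJ_{a,-m}$. The sign is $\pi_a=+1$ for $M,\Delta,\Phi$ and $\pi_a=-1$ for $\Omega,\Sigma$. Thus
\begin{equation}
W^{(m)}_{ab}=\pi_a\pi_b\,W^{(-m)}_{ab}.
\label{mirror}
\end{equation}

Time reversal acts on each Cartesian component as
$\Theta J_a(\vec q,\vec V)\Theta^{-1}=\eta_aJ_a(\vec q,-\vec V)^\dagger$.
The sign is $\eta_a=+1$ for $M,\Omega,\Phi$ and $\eta_a=-1$ for $\Sigma,\Delta$. Using $\Tr O=(\Tr\Theta O\Theta^{-1})^*$ and the cyclicity of the trace, we find
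$\langle J_a^\dagger J_b\rangle_{\vec V}=\eta_a\eta_b\langle J_a^\dagger J_b\rangle_{-\vec V}$.
Since $W^{(m)}$ is even in $\vec V$,
\begin{equation}
W^{(m)}_{ab}=0\quad\text{unless}\quad\eta_a=\eta_b .
\label{trev}
\end{equation}

By Eqs.\ (\ref{mirror}) and (\ref{trev}), every unpolarized cross section is a linear function of five matrices:
\begin{eqnarray}
K&=&G^{(0)}\big|_{M,\Phi},\qquad L=G^{(0)}\big|_{\Sigma},\qquad A=G^{(0)}\big|_{\Omega},
\nonumber\\
T&=&\tfrac12\bigl(G^{(+1)}+\Pi G^{(-1)}\Pi\bigr)\big|_{\Sigma,\Delta},\qquad
P=\tfrac12\bigl(G^{(+1)}+G^{(-1)}\bigr)\big|_{\Phi}.
\label{five}
\end{eqnarray}
Here $\Pi={\rm diag}(\pi_a)$, and a bar denotes the block belonging to the listed currents. The matrices $K$ and $T$ are $4\times4$, and the others are $2\times2$. Their $29$ independent entries are a rearrangement of the WIMP response functions of Refs.\ \cite{AFH,GKST}. We call them the scattering data.

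A WIMP can produce given positive semidefinite scattering data if and only if, at every $q>0$,
\begin{equation}
\rk K,\ \rk L,\ \rk A\le\nu(2j+1),\qquad \rk T,\ \rk P\le4\nu j .
\label{rankcond}
\end{equation}
Necessity follows from Eq.\ (\ref{rankG}). For sufficiency, note that the five matrices involve disjoint sets of the $f_{ams}$, so they can be factorized separately. For $K$, $L$, and $A$ we proceed as before. For $T$, write $T=\sum_{k=1}^{4\nu j}t_kt_k^{\sf T}$. Use $\sqrt{2\nu}\,t_k$ for the $m=+1$ couplings when $k\le2\nu j$, and $\sqrt{2\nu}\,\Pi t_k$ for the $m=-1$ couplings otherwise. The same construction gives $P$.

The solar capture rate is an integral over unpolarized elastic cross sections, so it is fixed by the scattering data. We suppose that captured WIMPs thermalize and do not evaporate. For $\nu=2$ we also restrict attention to equal capture of particles and antiparticles.\footnote{A difference between the two rates \cite{BC} would be an additional observable, which we do not classify.} The neutrino signal is then fixed by the scattering and annihilation data together.

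Our constructions can always meet this restriction. Rotate the particle and antiparticle couplings into one another by a constant angle:
\begin{equation}
(f,\bar f)\to(f\cos\theta+\bar f\sin\theta,\ -f\sin\theta+\bar f\cos\theta).
\end{equation}
This leaves $G^{(m)}$ unchanged. The two capture rates are exchanged at $\theta=\pi/2$, so by continuity they are equal at some angle.

\subsection{General Conclusions for Arbitrary Spin}

Equations (\ref{anncond}) and (\ref{rankcond}) are necessary and sufficient for a WIMP of type $(j,\nu)$ to account for all of the data. Since no rank exceeds four and $J_*\le2$, we obtain the following results.

\begin{itemize}

\item A Dirac fermion reproduces the scattering data of every WIMP. The lowest spin that does so for a self-conjugate particle is $3/2$.

\item A complex vector, or any particle with $j\ge3/2$, reproduces the scattering and annihilation data of every WIMP. Only five hypotheses can be excluded: the real and complex scalars, the Majorana and Dirac fermions, and the real vector.

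\item Data that allow spin $j$ also allow spin $j+1/2$. One cannot bound the spin from above, or decide whether the WIMP is a boson or a fermion. By Eq.\ (\ref{rankG}), polarized targets do not change this.

\item For fixed $(j,\nu)$, two sets of couplings give the same scattering data if and only if, at each $q$ and for each of the five matrices, the vectors in its sum of outer products are mixed by an orthogonal transformation. This holds because $FF^{\sf T}=F'F'^{\sf T}$ exactly when $F'=FO$ with $O$ orthogonal.

\end{itemize}

The five conditions, written out in Table \ref{t1}, are partly nested. Data that allow a real scalar allow a complex scalar, and data that allow a complex scalar allow a Majorana fermion. Data that allow a Majorana fermion allow both a Dirac fermion and a real vector. There are thus at most seven possible sets of excluded hypotheses. All seven occur, as the following examples with $L=A=P=0$ show:
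\begin{center}
\begin{tabular}{c|l}
$(\rk K,\rk T,J_*)$ & \ Excluded\\ \hline
$(1,0,0)$ & \ none\\
$(2,0,0)$ & \ real scalar\\
$(1,1,0)$ & \ both scalars\\
$(3,0,0)$ & \ both scalars, Majorana\\
$(1,0,2)$ & \ both scalars, Majorana, Dirac\\
$(4,0,0)$ & \ both scalars, Majorana, real vector\\
$(4,0,2)$ & \ all five
\end{tabular}
\end{center}

\subsection{Spinless Nuclei as an Example}

The rank conditions are tests only if different nuclei resolve the matrices. We check this for $K$. For a spin-zero nucleus, the squared amplitude reduces to
\begin{equation}
w^{\sf T}Kw+V^2\,w_M^{\sf T}\,T_{\Delta\Delta}\,w_M .
\label{spinless}
\end{equation}
The real vector $w$ lists the expectation values of $\mathcal J_{a0}$ for $a=M_p,M_n,\Phi_p,\Phi_n$, and $w_M$ consists of its first two entries. At small $q$, a rotational average replaces $(\vec u\times\vec\sigma)_ze^{iqz}$ by $iq\,\vec\sigma\cdot\vec l/3m_N$. After the last two entries are rescaled by a common factor, $w$ tends to $(Z,N,\xi_p,\xi_n)$. Here $\xi_{p,n}$ is the sum of $\langle\vec\sigma\cdot\vec l\,\rangle$ over protons or neutrons.

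In the extreme shell model, each nucleon contributes $l$ or $-(l+1)$ to this sum, according as its angular momentum is $l+1/2$ or $l-1/2$. This gives
\begin{equation}
\begin{array}{lll}
{}^{40}{\rm Ca}:(20,20,0,0), & {}^{44}{\rm Ca}:(20,24,0,12), & {}^{48}{\rm Ca}:(20,28,0,24),\\
{}^{18}{\rm O}:(8,10,0,4), & {}^{90}{\rm Zr}:(40,50,0,40), & {}^{92}{\rm Zr}:(40,52,0,44),\\
{}^{12}{\rm C}:(6,6,4,4), & {}^{28}{\rm Si}:(14,14,12,12), & {}^{30}{\rm Si}:(14,16,12,12),\\
{}^{36}{\rm S}:(16,20,12,0). & &
\end{array}
\end{equation}

Suppose that a quadratic form vanishes on all ten vectors, and first restrict it to $\xi_p=0$. The calcium isotopes give three distinct directions in the plane $\xi_n=3(N-Z)$. The restricted form is therefore $\xi_n-3(N-Z)$ times a linear form. The oxygen and zirconium vectors lie off that plane and are independent, with determinant $-320$, so this linear form vanishes.

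The full quadratic form is then $\xi_p$ times a linear form. The last four vectors are independent and have $\xi_p\ne0$, so this linear form vanishes too. Within this nuclear model, ten cross sections at $V=0$ thus determine all ten entries of $K$ at any sufficiently small $q\neq0$. The $V^2$ term determines $T_{\Delta\Delta}$ from three nuclei with different $N/Z$.

\section{Dark Matter with Contact Interactions}\label{contact}

When the mediators are heavy, the couplings $c_a(\vec q\,)$ are expanded as polynomials in $\vec q$. We say that an interaction has order $n$ if these polynomials have degree at most $n$. One might suspect that the degeneracies found above depend on unusual form factors. We show that they persist to any finite accuracy for polynomials, and then that a version of them holds exactly at fixed order.

\subsection{Approximate Degeneracy}\label{approx}

A binned event rate or a capture rate has the form
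\begin{equation}
\int_0^{q_{\max}}dq\,\sum_m\Tr\bigl[G^{(m)}(q)\,\omega^{(m)}(q)\bigr],
\end{equation}
with integrable kernels $\omega^{(m)}$. For a finite list of rates, let $d\mu$ be $dq$ times the sum of the norms of all the kernels. Replacing $f$ by $f'$ changes each rate by at most $\|f-f'\|\,(\|f\|+\|f'\|)$, where the norms are those of $L^2(\mu)$.

Extend $\mu$ isotropically to the ball $|\vec q\,|\le q_{\max}$. Polynomials in $\vec q$ are dense in the resulting $L^2$ space, so we may approximate each $c_a$ by a polynomial. We then average the polynomial over rotations and replace it by $[c_a(\vec q\,)+c_a(-\vec q\,)^\dagger]/2$. Both steps preserve polynomials, leave the exact coupling fixed, and do not increase the error.

Whenever Eq.\ (\ref{rankcond}) holds, contact interactions therefore reproduce any finite list of rates to any accuracy. This argument does not control their order.

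\subsection{Exact Degeneracy at Fixed Order}

Consider a WIMP of any spin with an interaction of order $n$. Equation (\ref{amp}) now holds for either sign of $q$, with real polynomials $f_{ams}$ of degree at most $n$. Equation (\ref{flip}) gives
\begin{equation}
f_{a,-m,s}(-q)=(-1)^{s+\kappa_a}f_{ams}(q).
\end{equation}
Each matrix $R$ in Eq.\ (\ref{five}) is then a polynomial of degree at most $2n$. It is positive semidefinite for all real $q$ and obeys
\begin{equation}
R(-q)=DR(q)D .
\label{parity}
\end{equation}
Here $D={\rm diag}(1,1,-1,-1)$ for $K$ and $T$, in the orders $(M,\Phi)$ and $(\Sigma,\Delta)$, and $D=1$ for the other three.

At $q=0$, the coupling to a vector current is a vector operator in spin space. By the Wigner-Eckart theorem it is proportional to the spin. For these currents $f_{ams}(0)$ thus vanishes unless $s=1$, and does not depend on $m$. It follows that
\begin{equation}
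L(0)=T_{\Sigma\Sigma}(0),\qquad P(0)=K_{\Phi\Phi}(0).
\label{ties}
\end{equation}

We compare this with a particle of spin $1/2$, whose Pauli matrices we denote by $\vec\tau$. Its contact couplings are
\begin{eqnarray}
c_a&=&\alpha_a+i\beta_a\,\vec q\cdot\vec\tau\qquad(a=M,\Omega),\nonumber\\
\vec c_a&=&-i\alpha_a\,\vec q+\beta_a\vec\tau+i\gamma_a\,\vec q\times\vec\tau
+\delta_a\,\vec q\,(\vec q\cdot\vec\tau)\qquad(a=\Sigma,\Delta,\Phi),
\label{half}
\end{eqnarray}
where the coefficients are real polynomials in $q^2$. We set $\alpha_\Delta=\delta_\Delta=0$, which leaves the usual fourteen operators for each nucleon type.

For the scalar currents, $f_{a00}=\alpha_a$ and $f_{a01}=q\beta_a$. For the vector currents, $f_{a00}=q\alpha_a$, $f_{a01}=\beta_a+q^2\delta_a$, and $f_{a,\pm1,1}=\beta_a\pm q\gamma_a$. One species therefore contributes $F_+F_+^{\sf T}+F_-F_-^{\sf T}$ to each matrix, with the following columns:
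\begin{equation}
\begin{array}{c|c|c}
 & F_+ & F_-\\ \hline
K & (\alpha_M,\ q\alpha_\Phi) & (q\beta_M,\ \beta_\Phi+q^2\delta_\Phi)\\
T & (\beta_\Sigma,\ q\gamma_\Delta) & (q\gamma_\Sigma,\ \beta_\Delta)\\
L & \beta_\Sigma+q^2\delta_\Sigma & q\alpha_\Sigma\\
A & \alpha_\Omega & q\beta_\Omega\\
P & \beta_\Phi & q\gamma_\Phi
\end{array}
\label{dict}
\end{equation}
Each coefficient has a proton and a neutron component. In every row $F_\pm(-q)=\pm DF_\pm(q)$. We must bring the five matrices of the original WIMP into this form.

We use the spectral factorization theorem for polynomial matrices \cite{Youla,Yak}. Let $\tilde R(\zeta)$ be a square matrix of real polynomials whose rank at generic $\zeta$ is $r$. Suppose that $\tilde R(-\zeta)^{\sf T}=\tilde R(\zeta)$ and that $\tilde R(iq)$ is positive semidefinite for real $q$. The theorem states that $\tilde R(\zeta)=H(\zeta)H(-\zeta)^{\sf T}$ for a real polynomial matrix $H$ with $r$ columns.

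Let $U$ be diagonal, with entries $1$ where $D=1$ and $i$ where $D=-1$. Define $\tilde R(iq)=UR(q)U^\dagger$. By Eq.\ (\ref{parity}), this operation multiplies the odd entries of $R$ by $\pm i$ and leaves the even entries alone. Thus $\tilde R(\zeta)$ has real coefficients. It is Hermitian and positive semidefinite on the imaginary axis, so the theorem applies.

Set $F(q)=U^\dagger H(iq)$. For real $q$ we have $R=FF^\dagger$ and $F(-q)=DF(q)^*$. Since $R$ is real, the polynomials $F_+={\rm Re}\,F$ and $F_-={\rm Im}\,F$ satisfy
\begin{equation}
R=F_+F_+^{\sf T}+F_-F_-^{\sf T},\qquad F_\pm(-q)=\pm DF_\pm(q).
\label{factor}
\end{equation}
Each diagonal entry of $R$ is the sum of the squares of the entries in one row of $F_+$ and $F_-$. Leading terms cannot cancel in such a sum, so $F_\pm$ have degree at most $n$.

Now let $r$ be the largest generic rank among the five matrices, and pad every factor with zeros to $r$ columns. We assign one column to each of $r$ species and read off the couplings from Eq.\ (\ref{dict}). The parities in Eq.\ (\ref{factor}) are the ones required. Only $\beta_\Sigma$ and $\beta_\Phi$ appear twice.

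We take $\beta_\Sigma$ from the factor of $T$. The $\Sigma$ rows of $F^T_-$ and all of $F^L_-$ vanish at $q=0$, so Eq.\ (\ref{ties}) gives
\begin{equation}
\beta_\Sigma(0)\beta_\Sigma(0)^{\sf T}=F_+^L(0)F_+^L(0)^{\sf T}.
\end{equation}
Hence $F_+^L(0)\,O=\beta_\Sigma(0)$ for some constant orthogonal $r\times r$ matrix $O$. Replacing $F_+^L$ by $F_+^LO$ does not change $L$, and
\begin{equation}
\delta_\Sigma=\frac{F_+^LO-\beta_\Sigma}{q^2}
\end{equation}
is a polynomial in $q^2$, of degree at most $n-2$ in $q$.

The second relation in Eq.\ (\ref{ties}) is used in the same way. We rotate $F_+^P$ until it agrees at $q=0$ with the $\Phi$ rows of $F_-^K$. This fixes $\beta_\Phi$ and a polynomial $\delta_\Phi$. Finally, we multiply all couplings by $\sqrt r$ to allow for the abundance $1/r$ of each species. We have constructed $r$ species of spin $1/2$, with interactions of order $n$, whose scattering data equal those of the original WIMP at every $q$.

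Four species always suffice, and fewer do not. Let $Q_s$ be the contraction of $\tau_s$ with $s$ factors of $\vec q$, normalized to $q^s\tau_{s0}$ on the $z$ axis. Take a self-conjugate WIMP of spin $3$ whose couplings to $M_p$, $M_n$, $\Phi_p$, and $\Phi_n$ are $1$, $Q_2$, $i\vec q\,Q_4$, and $i\vec q\,Q_6$, in suitable units. Then
\begin{equation}
K={\rm diag}(1,q^4,q^{10},q^{14}),
\end{equation}
and $UK(iy)U$ is positive definite for real $y\ne0$. For spin $1/2$, Eq.\ (\ref{dict}) shows that $UF_+(iy)$ is real and $UF_-(iy)$ is imaginary. With $r$ species, $UK(iy)U$ therefore has at most $r$ positive eigenvalues. This example requires $r\ge4$.

\subsection{General Conclusions for Contact Interactions}

A Dirac fermion supplies two species. For elastic scattering on unpolarized nuclei we have shown the following.

\begin{itemize}

\item A WIMP of any spin with an interaction of order $n$ is reproduced exactly by two Dirac fermions of the same mass with interactions of order $n$. One Dirac fermion is not always enough.

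\item One Dirac fermion is enough whenever $K$ and $T$ have rank at most two. This covers every WIMP without $\Delta$ and $\Phi$ couplings, and in particular every velocity-independent interaction.

\item Spin-dependent scattering that survives as $q\to0$ and $V\to0$ has $L(0)=T_{\Sigma\Sigma}(0)\ne0$, and so excludes a scalar. This is the form of the solar neutrino argument of Ref.\ \cite{BHKK} that holds for any mixture of operators.

\item At $q=0$ only $s=0$ couples to $M$, so $\rk K_{MM}(0)\le\nu$ for every spin. This is the test of Ref.\ \cite{QRY}. By Sec.\ \ref{approx}, applying it to data at $q>0$ requires a restriction on the form factors.

\end{itemize}

\section{Summary and Conclusions}\label{summary}

We have determined which signals a WIMP of given spin can produce. Table \ref{t1} lists the conditions. A hypothesis is excluded if any condition in its row fails. If they all hold, we have constructed amplitudes with which it reproduces the data exactly.

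\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{lll}
WIMP & Direct detection and solar capture & $s$-wave annihilation\\ \hline
Real scalar & $\rk K,\rk L,\rk A\le1$; $T=P=0$ & $p_X=p_Y$\\
Complex scalar & $\rk K\le2$; $T=P=0$ & $p_X=p_Y$\\
Majorana fermion & $\rk K\le2$; $\rk T\le2$ & $p_X=p_Y$\\
Dirac fermion & No condition & Eq.\ (\ref{hel})\\
Real vector & $\rk K\le3$ & No condition\\
Complex vector, or any $j\ge3/2$ & No condition & No condition
\end{tabular}
\end{ruledtabular}
\caption{Necessary and sufficient conditions for each type of WIMP to account for the data. The matrices are defined in Eq.\ (\ref{five}). The conditions must hold at every momentum transfer and in every annihilation channel.}
\label{t1}
\end{table}

The table extends the classification of Ref.\ \cite{BHKK} from single operators and two spins to arbitrary combinations of operators and all spins. Under our assumptions it cannot be strengthened, so any sharper inference must come from a restriction on the interactions. For example, a standard spin-independent recoil signal together with gamma rays from annihilation to unpolarized quarks is compatible with every row. A rank-three $K$, by contrast, excludes scalars and Majorana fermions whatever their couplings. A violation of Eq.\ (\ref{hel}) excludes every spin below one.

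These results concern low-energy amplitudes. We have not constructed ultraviolet completions, and a specified model will relate scattering, annihilation, and the relic density more tightly. Two-nucleon currents would enlarge the matrices $G^{(m)}$. The counting behind Eq.\ (\ref{rankG}) would still apply, but more spins might then be excluded in principle.

We have also treated the data as exact. Planned xenon detectors can collect at most a few hundred events of a standard signal \cite{Yaguna}, and we make no claim that they could measure the higher ranks. The degeneracies, however, hold at any exposure. Within the framework considered here, direct and indirect searches can place a lower bound on the spin of the dark matter, and Table \ref{t1} gives the strongest such bound.

\begin{thebibliography}{99}

\bibitem{BHKK} M.~Beltran, D.~Hooper, E.~W.~Kolb, and Z.~A.~C.~Krusberg, Phys.\ Rev.\ D {\bf 80}, 043509 (2009), arXiv:0808.3384.

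\bibitem{KM} J.~Kumar and D.~Marfatia, arXiv:1305.1611.

\bibitem{GAMBIT} P.~Athron {\it et al.} (GAMBIT Collaboration), arXiv:2106.02056.

\bibitem{Fan} J.~Fan, M.~Reece, and L.-T.~Wang, arXiv:1008.1591.

\bibitem{Fitz} A.~L.~Fitzpatrick, W.~Haxton, E.~Katz, N.~Lubbers, and Y.~Xu, arXiv:1203.3542.

\bibitem{AFH} N.~Anand, A.~L.~Fitzpatrick, and W.~C.~Haxton, arXiv:1308.6288.

\bibitem{GKST} P.~Gondolo, S.~Kang, S.~Scopel, and G.~Tomar, arXiv:2008.05120; P.~Gondolo, I.~Jeong, S.~Kang, S.~Scopel, and G.~Tomar, arXiv:2102.09778.

\bibitem{CatenaDir} R.~Catena, J.~Conrad, C.~D\"oring, A.~D.~Ferella, and M.~B.~Krauss, arXiv:1706.09471.

\bibitem{CatenaPol} R.~Catena, K.~Fridell, and V.~Zema, arXiv:1810.01515.

\bibitem{Jenks} L.~Jenks, K.~Koutrolikos, E.~McDonough, S.~Alexander, and S.~J.~Gates, Jr., arXiv:2212.07442.

\bibitem{QRY} F.~S.~Queiroz, W.~Rodejohann, and C.~E.~Yaguna, arXiv:1610.06581; B.~J.~Kavanagh, F.~S.~Queiroz, W.~Rodejohann, and C.~E.~Yaguna, arXiv:1706.07819.

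\bibitem{PST} S.~Profumo, W.~Shepherd, and T.~M.~P.~Tait, arXiv:1307.6277.

\bibitem{EG} P.~Eberhard and M.~L.~Good, Phys.\ Rev.\ {\bf 120}, 1442 (1960).

\bibitem{BQB} J.~Bowles, M.~T.~Quintino, and N.~Brunner, Phys.\ Rev.\ Lett.\ {\bf 112}, 140407 (2014).

\bibitem{JW} M.~Jacob and G.~C.~Wick, Ann.\ Phys.\ (N.Y.) {\bf 7}, 404 (1959).

\bibitem{ElAisati} C.~El Aisati, C.~Garcia-Cely, T.~Hambye, and L.~Vanderheyden, arXiv:1706.06600.

\bibitem{GCH} C.~Garcia-Cely and J.~Heeck, arXiv:1605.08049.

\bibitem{BC} M.~Blennow and S.~Clementz, arXiv:1504.05813.

\bibitem{Youla} D.~C.~Youla, ``On the factorization of rational matrices,'' IRE Trans.\ Inf.\ Theory {\bf 7}, 172 (1961).

\bibitem{Yak} V.~A.~Yakubovich, ``Factorization of symmetric matrix polynomials,'' Sov.\ Math.\ Dokl.\ {\bf 11}, 1261 (1970).

\bibitem{Yaguna} C.~E.~Yaguna, arXiv:2611.40076.

\end{thebibliography}

\end{document}
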